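\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\SP}{{\rm SP}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\rg}{{\rm rg}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\Ult}{{\rm Ult}}
\newcommand{\Iso}{{\rm Iso}}
\newcommand{\Esc}{{\rm Esc}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{$\le_{\SP}$ Can Have Infinitely Many Classes When $2^\mu\le\mu^{++}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah and Ulrich forced $\le_{\SP}$ to have infinitely many classes. Their
separations occur at singular cardinals, and in their model
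$2^\mu>\mu^{+\omega_2}$ for infinitely many $\mu$. From $\GCH$ and a
$\kappa^{++}$-supercompact cardinal $\kappa$, we obtain infinitely many classes
in a model where $2^\mu\le\mu^{++}$ for every infinite $\mu$. This bound is
optimal, since under $\GCH$ there are two classes. Our separations occur at
regular cardinals and already for $\aleph_2$-saturation, and the non-simple
theories are again exactly the maximal ones. Large cardinals are necessary. We
can also prescribe which steps in the chain of generic clique-free hypergraphs
are strict.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\begin{convention}
Theories are complete and countable, and have infinite models. For forcing
conditions, $q\ge p$ means that $q$ is stronger.
\end{convention}

The following notions go back to Shelah \cite{Sh}. We use the form given by
Shelah and Ulrich \cite{SU}.

\begin{definition}
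1) $\SP_T(\lambda,\theta)$ says that each model of $T$ of cardinality $\lambda$
has a $\theta$-saturated elementary extension of cardinality $\lambda$.

\noindent
2) The pair $(\theta,\lambda)$ is \emph{nice} if $\theta$ is regular and
$\theta\le\lambda=\lambda^{\aleph_0}$.

\noindent
3) $T_0\le_{\SP}T_1$ if $\SP_{T_1}(\lambda,\theta)$ implies
$\SP_{T_0}(\lambda,\theta)$ for all nice pairs $(\theta,\lambda)$.
\end{definition}

Write $T_{\rg}$ for the theory of the random graph. For $\ell>k\ge2$, write
$T_{\ell,k}$ for the model completion of the theory of $k$-uniform hypergraphs
with no clique on $\ell$ vertices. It eliminates quantifiers, and it is simple
exactly when $k\ge3$ \cite{Hr}.

Under $\GCH$ the only $\le_{\SP}$-classes are the stable and the unstable
theories. Shelah \cite{Sh} showed that the maximal class can consist of exactly
the non-simple theories. Following the work of Malliaris and Shelah \cite{MS} on
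Keisler's order, Shelah and Ulrich \cite[Theorem 5.4]{SU} forced in addition
that $T_{k,k-1}\nleq_{\SP}T_{k+1,k}$ for all $k\ge3$. They use singular cardinals
$\lambda_k$ with $\theta_k<\lambda_k<2^{\theta_k}$, so their continuum function
makes uncountably long jumps.

We determine how small a failure of $\GCH$ suffices. We build a model in which
$2^\mu\le\mu^{++}$ for all infinite $\mu$, and in which for each $n\ge3$ there is
a \emph{regular} $\lambda=\lambda^{\aleph_0}$ such that
\[
\SP_{T_{\ell,k}}(\lambda,\aleph_2)\iff k\ge n \qquad\text{for all }\ell>k\ge 2.
\]
For $n=3$, $\SP_T(\lambda,\aleph_2)$ holds exactly for the simple theories $T$.
Neither $\mu^{++}$ nor $\aleph_2$ can be lowered. Unlike \cite{SU}, we use a
large cardinal, and this cannot be avoided: the bound on the continuum function
and the regularity of $\lambda$ each make the singular cardinals hypothesis fail
(Lemma~\ref{critical}). One part of \cite[Theorem 5.4]{SU} is not recovered. That
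theorem separates $T_{k,k-1}$ from every simple theory with $<k$-type
amalgamation. We get this for $k=3$, but for larger $k$ our positive result is
proved only for the hypergraph theories.

The closest set-theoretic precedent is due to Gitik and Shelah \cite{GS}. They
showed that the countable box topology on ${}^\kappa2$ can have density
$\kappa^+<2^\kappa$, where $\kappa$ is a strong limit of cofinality $\omega$. This
is the covering problem attached to $T_{\rg}$, though at a pair which is not
nice. Our narrow measures are modeled on their Lemma 2.3.

In \S1 we recall the known facts on $\le_{\SP}$ and locate the pairs which can
separate unstable theories.

In \S2 we relate $\SP_{T_{\ell,k}}$ to coverings by cylindrical sets. These are
the cylinder intersections of multiparty communication complexity \cite{BNS}.

In \S3 we construct relations which are hard to cover
(Theorem~\ref{step}). As in \cite{MS} and \cite{SU}, we combine genericity with
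Kuratowski's free set argument. We apply that argument only to pairs, and raise
the arity by composing generic binary functions at different cardinals. This is
what keeps $2^\mu\le\mu^{++}$.

In \S4 we construct normal measures whose ultrapowers can cover relations of
arity $n$ but not of arity $n-1$ (Theorem~\ref{measures}).

In \S5 we transfer these properties to a cardinal of cofinality $\omega_1$ by
Magidor forcing, and in \S6 we treat arbitrary simple theories.

In \S7 we prove the main result, Theorem~\ref{main}.

\section{Background}

\begin{theorem}[Shelah; see {\cite[Theorem 1.5]{SU}}]\label{old}
Let $(\theta,\lambda)$ be a nice pair.
\begin{enumerate}
\item[(A)] $\SP_T(\lambda,\theta)$ holds if $T$ is stable or
$\lambda=\lambda^{<\theta}$. It fails if $T$ is non-simple and
$\lambda<\lambda^{<\theta}$.
\item[(B)] $T_{\rg}\le_{\SP}T$ for every unstable $T$.
\item[(C)] If $\lambda$ is a strong limit of cofinality less than $\theta$, then
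$\SP_T(\lambda,\theta)$ fails for every unstable $T$. In particular $\GCH$ implies
that there are exactly two classes.
\end{enumerate}
\end{theorem}

Call a nice pair \emph{critical} if $\lambda<\lambda^{<\theta}$ and
$\SP_T(\lambda,\theta)$ holds for some unstable $T$. Only critical pairs can
separate two unstable theories, and they all have $\theta\ge\aleph_2$.

\begin{lemma}\label{critical}
Suppose $(\theta,\lambda)$ is critical.
\begin{enumerate}
\item[(A)] If the singular cardinals hypothesis holds, then $\lambda$ is singular
and $2^\mu>\mu^{+\omega_1}$ for some $\mu<\lambda$.
\item[(B)] If $2^\mu\le\mu^{++}$ for all infinite $\mu$, then $\lambda=\rho^+$ for
a strong limit $\rho$ with $\aleph_0<\cf(\rho)<\theta<\rho$ and
$2^\rho=\rho^{++}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a $\theta$-saturated random graph of size $\lambda$, so
$2^{<\theta}\le\lambda$. Choose $\sigma<\theta$ with $\lambda^\sigma>\lambda$, and
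let $\rho\le\lambda$ be least with $\rho^\sigma>\lambda$. Then $2^\sigma<\rho$,
and $\mu^\sigma<\rho$ for all $\mu<\rho$. Hence $\cf(\rho)\le\sigma$ and
$\rho^{\cf(\rho)}=\rho^\sigma>\lambda$. Since the pair is nice, $\cf(\rho)$ is
uncountable.

(A): Here $\rho^{\cf(\rho)}=\rho^+$, so $\lambda=\rho$. By Theorem~\ref{old}(C)
there is $\mu$ with $\cf(\lambda)\le\mu<\lambda\le2^\mu$. By K\"onig's theorem,
$2^\mu>\lambda\ge\mu^{+\omega_1}$.

(B): Here $\rho$ is a strong limit, so $\lambda\ne\rho$ by Theorem~\ref{old}(C).
Thus $\rho<\lambda<2^\rho\le\rho^{++}$. Finally $\theta<\rho$, because $\theta$ is
regular and $2^{<\theta}\le\lambda$.
\end{proof}

The failure of the singular cardinals hypothesis yields an inner model with a
measurable cardinal (see \cite{Je}). So (A) shows that our main result needs
large cardinals.

\begin{lemma}\label{enough}
Let $\theta<\kappa$ be regular. Suppose that for each $M\models T$ of size
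$\kappa$ there are $\kappa^+$ many $1$-types over $M$ such that every $1$-type over
a subset of $M$ of size less than $\theta$ is contained in one of them. Then
$\SP_T(\kappa^+,\theta)$ holds.
\end{lemma}

\begin{proof}
A model of size $\kappa^+$ is the union of an elementary chain of length
$\kappa^+$ of models of size $\kappa$. So it has an elementary extension of size
$\kappa^+$ realizing all $1$-types over its subsets of size less than $\theta$.
Repeat this $\theta$ times.
\end{proof}

We fix some notation for later use. For each ordinal $\gamma$ under
consideration let $e_\gamma:\gamma+1\to\max(|\gamma|,\aleph_0)$ be injective, and
put
\[
N(d,\varepsilon,\eta)=\{a\le d: e_d(a)\le\varepsilon\text{ and }
e_\varepsilon(e_d(a))<\eta\}.
\]
This set has size at most $|\eta|$. Suppose $\nu$ is an infinite cardinal and
$F\subseteq\nu^{++}$ is finite, with maximum $d$. Then for all large
$\varepsilon<\nu^+$, for all large $\eta<\nu$, we have
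$F\subseteq N(d,\varepsilon,\eta)$.

\section{Cylindrical Sets}

For an $n$-tuple $a$, let $a^{(j)}$ be $a$ with coordinate $j$ deleted. Unary
functions act on tuples coordinatewise.

\begin{definition}
Let $n\ge2$. A set $C\subseteq A^n$ is \emph{cylindrical} if it contains every
$a\in A^n$ such that, for each $j<n$, some $b\in C$ has $b^{(j)}=a^{(j)}$.
\end{definition}

Equivalently, $C$ is defined by a conjunction of conditions each of which ignores
some coordinate. Singletons are cylindrical. If we regard several coordinates as
a single one, then a set which is cylindrical in the new sense is also
cylindrical in the old sense.

\begin{definition}
Let $c:A^n\to Z$ be a coloring.

\noindent
1) $C\subseteq A^n$ \emph{isolates} $a$ for $c$ if $C$ is cylindrical, $a\in C$,
$c$ is constant on $C$, and the projections of $C$ to coordinates $i$ and $j$ are
disjoint whenever $a_i\ne a_j$.

\noindent
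2) A \emph{reduction of $c$ to $\mu$} is a triple $(C,h,c')$, where
$C\subseteq A^n$ is cylindrical, $h$ is a function into $\mu$ defined on all
entries of members of $C$, and $c':\mu^n\to Z$. We require that for each
$a\in C$, $h$ is injective on the set of entries of $a$ and $c(a)=c'(h(a))$. The
reduction \emph{covers} the members of $C$.
\end{definition}

The next lemma is immediate from the definitions.

\begin{lemma}\label{pullback}
If a reduction $(C,h,c')$ of $c$ covers $a$, and $C'$ isolates $h(a)$ for $c'$,
then $\{b\in C:h(b)\in C'\}$ isolates $a$ for $c$. \qed
\end{lemma}

\begin{definition}
1) $\Iso_n(\kappa)$ says: given $\sigma<\kappa$ and colorings $c_t:\kappa^n\to2$
for $t<\sigma$, there is a family of $\kappa^+$ sequences $(C_t:t<\sigma)$ such
that for every sequence $(a_t:t<\sigma)$ from $\kappa^n$, some member of the family
has $C_t$ isolating $a_t$ for $c_t$ for all $t$.

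\noindent
2) $\Esc_n(\kappa)$ says: there are $R_t\subseteq\kappa^n$ for $t<\omega_1$ such
that $\prod_tR_t$ is not the union of $\kappa^+$ products $\prod_tC_t$ with each
$C_t\subseteq R_t$ cylindrical.
\end{definition}

\begin{theorem}\label{positive}
Suppose $\kappa$ is a strong limit, $\theta<\kappa$ is regular,
$\ell>k\ge n\ge3$, and $\Iso_n(\kappa)$ holds. Then
$\SP_{T_{\ell,k}}(\kappa^+,\theta)$ holds.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma~\ref{enough} for a model $M$ with universe
$\kappa$. It is enough to consider nonalgebraic complete types over sets
$\{a_t:t<\theta\}\subseteq M$, listed without repetition. Such a type is given by
$\bar a$ and the set $E$ of all $u\in[\theta]^{k-1}$ for which it declares
$\{x\}\cup\{a_t:t\in u\}$ to be an edge.

Apply $\Iso_n(\kappa)$ to the tuples $(a_t,a_{t'},\dots,a_{t'})$ for $t\ne t'$, and
intersect projections. This gives pairwise disjoint sets $P_t\ni a_t$. Apply it
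again to the edge relation of $M$, with the last $k-n+1$ coordinates coded as one.
This gives cylindrical sets $C_s\subseteq\kappa^k$ for $s\in\theta^k$, each
consisting only of edges or only of non-edges, with
$(a_{s(0)},\dots,a_{s(k-1)})\in C_s$. As the type varies, at most $\kappa^+$ triples
$(E,\bar P,\bar C)$ occur. We show that the types with a given triple are jointly
consistent.

Add to $M$ a vertex $x$, with exactly the edges demanded by these types. Since the
$P_t$ are disjoint, all their demands of non-edges are met too. Suppose that
$\{x\}\cup B$ is an $\ell$-clique. Each $(k-1)$-subset of $B$ has the form
$\{a_t:t\in u\}$ for one of our sequences $\bar a$ and some $u\in E$. As
$k-1\ge2$, we can write $B=\{b_t:t\in w\}$ with $b_t\in P_t$, and then
$[w]^{k-1}\subseteq E$. For injective $s\in w^k$, the tuple
$(b_{s(0)},\dots,b_{s(k-1)})$ lies in $C_s$, because $C_s$ is cylindrical. So $C_s$
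consists of edges. Hence $\{a_t:t\in w\}$ is a clique for each of our sequences
$\bar a$, and the corresponding type is inconsistent, a contradiction.
\end{proof}

\begin{theorem}\label{negative}
Suppose $\kappa>\aleph_1$, $2\le k\le n$, $\ell>k$, and $\Esc_n(\kappa)$ holds.
Then $\SP_{T_{\ell,k}}(\kappa^+,\theta)$ fails for all $\theta\ge\aleph_2$.
\end{theorem}

\begin{proof}
Merging coordinates gives $\Esc_k(\kappa)$, say via $(R_t:t<\omega_1)$. For each
$t$ take a set $D_t$ of $\ell-k-1$ vertices, and further vertices $v_{t,j,\alpha}$
for $j<k$ and $\alpha<\kappa$. A $k$-set of these vertices is an edge if it
contains at most one $v_{t,j,\alpha}$ for each $j$, and is not of the form
$\{v_{t,j,a_j}:j<k\}$ with $a\in R_t$. The disjoint union of these hypergraphs has
no $\ell$-clique, so it embeds in some $M\models T_{\ell,k}$ of size $\kappa^+$.

The set $K_{t,a}=D_t\cup\{v_{t,j,a_j}:j<k\}$ has $\ell-1$ elements, and is a clique
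exactly when $a\notin R_t$. Let $\varphi_{t,a}(x)$ say that $\{x\}\cup u$ is an edge
for every $u\in[K_{t,a}]^{k-1}$. If $a_t\in R_t$ for all $t$, then
$\{\varphi_{t,a_t}(x):t<\omega_1\}$ is consistent, since a new vertex with just
these edges creates no $\ell$-clique.

For $y$ in an elementary extension of $M$, the set
$C_t(y)=\{a:\varphi_{t,a}(y)\text{ holds}\}$ is contained in $R_t$. It is
cylindrical, because each $u$ misses one of the $k$ vertices $v_{t,j,a_j}$. If the
extension is $\aleph_2$-saturated then the products $\prod_tC_t(y)$ cover
$\prod_tR_t$, so it has more than $\kappa^+$ elements.
\end{proof}

\section{Evasive Relations}

Fix an inaccessible $\kappa$ and put $\chi=\kappa^{++}$. Define
\[
\tau_{-1}=\chi,\qquad \nu_l=\tau_{l-1}^+\ \ (l\ge0),\qquad
\tau_0=\nu_0^+,\qquad \tau_l=\nu_l^{++}\ \ (l\ge1).
\]
So $\nu_l=\kappa^{+(3l+2)}$ for $l\ge1$. Let
$G_l=H(\chi^+)\times\nu_1\times\dots\times\nu_l$. For $g,g'\in G_l$, write
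$g\le g'$ if their first coordinates are equal and each other coordinate of $g$ is
at most the corresponding one of $g'$.

In \S4 we will need to choose $\kappa^+$ bounds and $\chi$ tuples, where each bound
depends on all the tuples and each tuple depends on all the bounds. The following
definition says that this can be done.

\begin{definition}
Let $R\subseteq(\tau_l)^{l+2}$. A \emph{challenge} for $R$ is a pair of functions
$(\Phi,\Psi)$ such that:
\begin{itemize}
\item $\Phi(\bar g,\bar b)$ is a set of at most $\chi$ cylindrical subsets of $R$,
for $\bar g\in{}^{\kappa^+}G_l$ and $\bar b\in{}^{<\chi}R$;
\item $\Psi(\bar g,\bar b)\in G_l$, for $\bar g\in{}^{<\kappa^+}G_l$ and
$\bar b\in{}^{\chi}R$.
\end{itemize}
A \emph{response} is a pair $\bar g\in{}^{\kappa^+}G_l$, $\bar b\in{}^\chi R$ with
\[
g_\xi\ge\Psi(\bar g\rest\xi,\bar b)\ \text{ for all }\xi<\kappa^+,\qquad
b_\zeta\notin\bigcup\Phi(\bar g,\bar b\rest\zeta)\ \text{ for all }\zeta<\chi.
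\]
Say that $R$ is \emph{$l$-evasive} if every challenge has a response.
\end{definition}

If $\tau_l^\chi=\tau_l$ then challenges are coded by subsets of $\tau_l$. In that
case $l$-evasiveness is preserved by $\tau_l^+$-closed forcing.

\begin{lemma}\label{base}
If $2^\chi=\chi^+$, then the equality relation on $\tau_0$ is $0$-evasive.
\end{lemma}

\begin{proof}
A cylindrical subset of the equality relation has at most one element, and there
are only $\chi^+<\tau_0$ sequences $\bar g$. So we can recursively choose
$b_\zeta$ outside $\bigcup\Phi(\bar g,\bar b\rest\zeta)$ for all $\bar g$ at once.
Then recursively put $g_\xi=\Psi(\bar g\rest\xi,\bar b)$.
\end{proof}

\begin{theorem}\label{step}
Let $l\ge1$, $\tau=\tau_{l-1}$ and $\nu=\nu_l$. Suppose $\tau^\chi=\tau$,
$2^\tau=\nu$, and $R$ is $(l-1)$-evasive. Add a function
$z:\nu^{++}\times\nu^{++}\to\tau$ by forcing with partial functions of size at most
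$\tau$. Then in the extension
\[
R^+=\{(a,d,d'):a\in\tau^l,\ d,d'<\nu^{++},\ (a,z(d,d'))\in R\}
\]
is $l$-evasive.
\end{theorem}

\begin{proof}
The forcing is $\nu$-closed and $\nu^+$-c.c. Let $p$ force that
$(\dot\Phi,\dot\Psi)$ is a challenge for $R^+$. Extend both functions trivially to
sequences containing tuples outside $R^+$. List $\dot\Phi(\bar g,\bar b)$ as
$\dot C_i(\bar g,\bar b)$ for $i<\chi$, padding with empty sets.

Given such a name $\dot C$, a tuple $u=(a,d,d')$ with $a\in\tau^l$, and $j<l+2$,
call the statement ``some $u'\in\dot C$ has $u'^{(j)}=u^{(j)}$'' the $j$th
\emph{test} of $u$ against $\dot C$. It does not mention coordinate $j$ of $u$.
Moreover $p$ forces that $u\in\dot C$ if and only if all these tests hold. For each
test fix a maximal antichain deciding it, and call the union of the domains of its
members the \emph{support} of the test. A support has size at most $\nu$. If a
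condition decides a test, then so does its restriction to the support.

\smallskip\noindent
\emph{Choosing pairs.} We choose distinct pairs $w_\zeta\notin\dom(p)$ by recursion
on $\zeta<\chi$. For a sequence
$\bar b=((a_\varepsilon,y_\varepsilon):\varepsilon<\zeta)$ from
$\tau^l\times\tau$, write
$\bar b^+=((a_\varepsilon,w_\varepsilon):\varepsilon<\zeta)$. Let
$\mathcal N_\zeta$ be the set of names $\dot C_i(\bar g,\bar b^+)$ for all such
$\bar b$, all $i<\chi$, and all $\bar g\in{}^{\kappa^+}G_l$. It has size at most
$\nu$. The tests \emph{of stage $\zeta$} are the tests of the tuples $(a,w_\zeta)$
against members of $\mathcal N_\zeta$. We require:
\begin{enumerate}
\item[(i)] $w_\zeta$ is not in the support of any test of an earlier stage;
\item[(ii)] $w_\zeta$ is not in the support of any $j$th test of stage $\zeta$ with
$j\in\{l,l+1\}$.
\end{enumerate}
To find $w_\zeta=(d,d')$, consider the tests against members of $\mathcal N_\zeta$
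which omit $d'$ and have $d<\nu^+$. Their supports contain at most $\nu^+$ pairs in
all. Choose $d'<\nu^{++}$ occurring in none of these pairs, and in none of the at
most $\nu$ pairs excluded by $p$ and by the earlier stages. With $d'$ fixed, the
supports of the tests which omit $d$ contain at most $\nu$ pairs. Choose $d<\nu^+$
occurring in none of them.

\smallskip\noindent
\emph{Deciding the challenge.} For $\bar b\in{}^\chi(\tau^l\times\tau)$ let
$z_{\bar b}$ be the condition $\{(w_\zeta,y_\zeta):\zeta<\chi\}$. There are $\tau$
such $\bar b$. Let $Q$ be the set of conditions whose domain contains no $w_\zeta$.
Given $q\in Q$ and $\bar b$, we can extend $q$ within $Q$ so that
$q\cup z_{\bar b}$ lies in a prescribed dense open set. By closure we can do this
$\tau$ times.

Recursively choose an increasing sequence $(q_\xi:\xi<\kappa^+)$ from $Q$ above
$p$, and ordinals $\eta_\xi<\nu$, as follows. For all $\bar g\in{}^\xi G_{l-1}$ and
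all $\bar b$, the condition $q_\xi\cup z_{\bar b}$ decides
$\dot\Psi((\bar g,\bar\eta\rest\xi),\bar b^+)$. Its value has the form
$(\Psi'(\bar g,\bar b),\eta)\in G_{l-1}\times\nu$, and we take $\eta_\xi$ above all
the at most $\tau$ ordinals $\eta$ which arise. Next take $q\in Q$ above all the
$q_\xi$, such that each $q\cup z_{\bar b}$ decides all tests of $(a,w_\zeta)$
against
\[
\dot C_i((\bar g,\bar\eta),(\bar b\rest\zeta)^+)\tag{$*$}
\]
for all $a\in\tau^l$, all $i,\zeta<\chi$, and all $\bar g\in{}^{\kappa^+}G_{l-1}$.
As $\bar\eta$ is now fixed, there are only $\tau$ requirements.

\smallskip\noindent
\emph{Responding.} Fix $i$, $\zeta$, $\bar g$ and $\bar b\rest\zeta$. By (i), the
decision which $q\cup z_{\bar b}$ makes about a test of $(a,w_\zeta)$ against
$(*)$ depends only on $a$ and $y_\zeta$. For $j<l$, the decision on the $j$th test
does not depend on coordinate $j$ of $a$. For $j\ge l$ it does not depend on
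$y_\zeta$, by (ii). So the set $C'_i(\bar g,\bar b\rest\zeta)$ of those
$(a,y_\zeta)$ for which all tests are decided positively is cylindrical. It is
contained in $R$, because $(*)$ is forced to be contained in $R^+$.

These sets and $\Psi'$ form a challenge for $R$ in the ground model. Let
$(\bar g,\bar b)$ be a response. Then $q\cup z_{\bar b}\ge p$ forces that
$((\bar g,\bar\eta),\bar b^+)$ is a response to $(\dot\Phi,\dot\Psi)$.
\end{proof}

Note that the forcing in Theorem~\ref{step} is equivalent to $\Add(\nu,\nu^{++})$.

\section{Normal Measures}

Call $f:\kappa\to V_\kappa$ \emph{small} if $|f(\alpha)|\le\alpha^{++}$ for all
$\alpha$. In this section $\xi$ ranges over $\kappa^+$.

\begin{definition}\label{sharp}
Let $U$ be a normal measure on $\kappa$.

\noindent
1) $U$ is \emph{narrow} if there are small functions $r_\xi$ such that for every
small $f$, for all large $\xi$, we have $f(\alpha)\subseteq r_\xi(\alpha)$ for
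$U$-almost all $\alpha$.

\noindent
2) For $n\ge4$, $U$ is \emph{$n$-sharp} if both of the following hold.
\begin{enumerate}
\item[(P)] Given colorings $c_\alpha:(V_\kappa)^n\to\alpha^{++}$ for
$\alpha<\kappa$, there are $r_\xi:\kappa\to V_\kappa$ such that each
$r_\xi(\alpha)$ is a reduction of $c_\alpha$ to $\alpha^{++}$, and for every small
$f$, for all large $\xi$, $r_\xi(\alpha)$ covers all of $f(\alpha)^n$ for
$U$-almost all $\alpha$.
\item[(N)] There is $R:\kappa\to V_\kappa$, with each $R(\alpha)$ a nonempty subset
of $\kappa^{n-1}$, having the following property. Given $\kappa^+$ small functions
$f_\xi$ such that each $f_\xi(\alpha)$ consists of cylindrical subsets of
$R(\alpha)$, there is $b\in\prod_\alpha R(\alpha)$ such that for each $\xi$,
$b(\alpha)\notin\bigcup f_\xi(\alpha)$ for $U$-almost all $\alpha$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{measures}
Suppose $\GCH$ holds and $\kappa$ is $\kappa^{++}$-supercompact. Then there is a
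cofinality-preserving forcing extension $V$ in which:
\begin{enumerate}
\item[(A)] $2^\mu\le\mu^{++}$ for all infinite $\mu$, and
$2^{\kappa^+}=\kappa^{++}$. A limit cardinal $\mu$ has $2^\mu=\mu^{++}$ if and only
if it is inaccessible and at most $\kappa$.
\item[(B)] For every $u\in H(\kappa^{+3})$ there is a narrow measure $U$ on $\kappa$
with $u\in\Ult(V,U)$. The same holds for $n$-sharp measures, for each $n\ge4$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Silver's lifting argument and Woodin's method of altering a generic; see
\cite{Cu} for both. Let $V_0$ be the ground model. Force with the Easton support
iteration which uses $\Add(\nu,\nu^{++})$ at each $\nu\le\kappa$ that is
inaccessible, or is $\alpha^{+(3l+2)}$ with $\alpha$ inaccessible and
$1\le l<\omega$. This preserves cofinalities, makes $2^\nu=\nu^{++}$ at these
$\nu$, and keeps $\GCH$ elsewhere. So (A) holds. Write $V=V_0[G][K]$, where $K$ is
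added at stage $\kappa$. We regard $K$ as a function from $\chi\times\kappa$ to
$V_\kappa$, where $\chi=\kappa^{++}$.

Let $j:V_0\to M$ be the ultrapower by a normal fine measure on $P_\kappa(\chi)$. In
$V$, the model $M[G][K]$ is closed under $\chi$-sequences. The part of the
iteration of $M$ strictly between $\kappa$ and $j(\kappa)$ is $\chi^+$-closed, and
has $|j(\kappa)|=\chi^+$ maximal antichains in $M[G][K]$. So $V$ contains a generic
$G'$ for it, and $j$ lifts to $j:V_0[G]\to M'=M[G][K][G']$. Likewise, since
$|j(\chi)|=\chi^+$, $V$ contains an $M'$-generic $K^*$ for $j(\Add(\kappa,\chi))$
with $K^*(j(\beta),\alpha)=K(\beta,\alpha)$ for all $\beta<\chi$, $\alpha<\kappa$.
Put $M^*=M'[K^*]$ and $\mathcal H=V_{j(\kappa)}^{M^*}$. Both $M'$ and $M^*$ are
closed under $\chi$-sequences in $V$.

From now on $\nu_l$, $\tau_l$, $G_l$, and sizes of members of $\mathcal H$ are
computed in $M^*$. There $|H(\nu_l)|=\nu_l$ and $2^{\nu_l}=\tau_l$ for all $l\ge0$.
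The first nontrivial stages after $\kappa$ are $\Add(\nu_l,\tau_l)$ for $l\ge1$. By
Lemma~\ref{base}, Theorem~\ref{step}, and the closure of the later stages, $M^*$
has an $l$-evasive relation $R_l$ for each $l$.

\smallskip\noindent
\emph{Changing the values at $\kappa$.} Given $v:\chi\to\mathcal H$, alter $K^*$ by
giving it the value $v(\beta)$ at $(j(\beta),\kappa)$ for each $\beta<\chi$. The
alteration lies in $M'$ and has size $\chi<j(\kappa)$. So the result is still
generic, still generates $M^*$, and yields a lift $j_v:V\to M^*$. For
$f:\kappa\to V_\kappa$ write $[f]_v=j_v(f)(\kappa)$. Thus
$[K(\beta,\cdot)]_v=v(\beta)$.

If $S\in V_0$ and $f\in V_0[G][K\rest(S\times\kappa)]$, then $[f]_v$ depends only on
$v\rest S$. Indeed it is the value of $j(\dot f)$ for a name $\dot f$ using only the
coordinates in $S$. Since there are only $\chi$ functions $f$, the map
$(f,v)\mapsto[f]_v$ belongs to $M^*$.

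In $V_0$ choose distinct ordinals $\gamma_\xi<\chi$ for $\xi<\kappa^+$ and
$\beta_\zeta<\chi$ for $\zeta<\chi$, leaving $\chi$ ordinals unused. We consider
only those $v$ which list $(\chi+1)\cup\{u\}\cup\{R_l:l<\omega\}$ in a fixed way on
the unused ordinals. Let $\mathcal F_\xi$ and $\mathcal F^\zeta$ be the sets of
functions $f:\kappa\to V_\kappa$ in $V_0[G][K\rest(S\times\kappa)]$, where
respectively
\[
S=\chi\setminus\{\gamma_{\xi'}:\xi'\ge\xi\}\qquad\text{and}\qquad
S=\chi\setminus\{\beta_{\zeta'}:\zeta'\ge\zeta\}.
\]
By the $\kappa^+$-c.c., each $f$ lies in $\mathcal F_\xi$ for all large $\xi$, and
in $\mathcal F^\zeta$ for all large $\zeta$. Given $v$, put
\[
U=\{A\subseteq\kappa:\kappa\in j_v(A)\},\qquad
X_\xi=\{[f]_v:f\in\mathcal F_\xi\},\qquad X=\bigcup_\xi X_\xi .
\]
Each $X_\xi$ has size $\chi$. It is elementary in $\mathcal H$, as $V_\kappa$ has
Skolem functions in $V_0[G]$. Since $\chi+1\subseteq X_\xi$, every member of
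$X_\xi$ of size at most $\chi$ is a subset of $X_\xi$. So the transitive collapse of
$X$ fixes $u$, and hence $u\in\Ult(V,U)$.

To get a narrow measure, put $v(\beta_\zeta)=0$ and recursively
$v(\gamma_\xi)=X_\xi$. Let $r_\xi$ be a small function with $[r_\xi]_v=X_\xi$. If $f$
is small then $[f]_v\subseteq X_\xi$ for all large $\xi$, as required.

\smallskip\noindent
\emph{Sharp measures.} Fix $n\ge4$, and put $m=n-3$. We use the functions $v$ with
\[
v(\gamma_\xi)=(g_\xi,Y_\xi),\qquad v(\beta_\zeta)=b_\zeta,\qquad
\text{where }\bar g\in{}^{\kappa^+}G_m,\ \bar b\in{}^\chi R_m .
\]
The sets $Y_\xi$ are defined first, by recursion in $M^*$: $Y_\xi$ is the union of
the sets $X_\xi$ over all choices of $\bar g$ and $\bar b$. This involves only the
earlier $Y_{\xi'}$. We have $|Y_\xi|\le\tau_m^\chi=\tau_m$, so
$Y_\xi\in\mathcal H$.

Now define a challenge in $M^*$. Let $\Phi(\bar g,\bar b\rest\zeta)$ consist of the
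cylindrical subsets of $R_m$ which belong to $[f]_v$ for some small
$f\in\mathcal F^\zeta$. Let
\[
\Psi(\bar g\rest\xi,\bar b)=(s_\xi,\sup(X_\xi\cap\nu_1),\dots,\sup(X_\xi\cap\nu_m)),
\]
where $s_\xi\in H(\chi^+)$ is the set of all images $F[X_{\xi'}]$, for $\xi'\le\xi$
and $F\in X_\xi$ a function into $H(\chi^+)$. These values depend only on the
displayed arguments. Fix a response, and the corresponding $v$, $U$, $X_\xi$ and
$X$.

Property (N) holds for a function representing $R_m$, which has arity $m+2=n-1$.
Indeed any $\kappa^+$ functions lie in a single $\mathcal F^\zeta$, and then a
function representing $b_\zeta$ is as required. Towards (P), we record the following
for each $\xi$ and each $l\le m$.
\begin{enumerate}
\item[(a)] If $F\in X$ is a function into $H(\chi^+)$, then $F[X_\xi]\in X$.
\item[(b)] $X_\xi\cap\nu_l$ is bounded by a member of $X\cap\nu_l$.
\item[(c)] $X_\xi\cap H(\nu_l)$ is contained in a member of $X$ of size at most
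$\tau_{l-1}$.
\item[(d)] If $A\in X$ has size at most $\tau_l$, then some $\pi:A\to H(\nu_l)$ in
$X$ is injective on every subset of $A$ which lies in $X_\xi$ and has size less than
$\nu_l$. In particular $\pi$ is injective on $X_\xi\cap A$.
\end{enumerate}
Here (a) holds because each $s_{\xi'}$ is a member, and hence a subset, of $X$. For
$l\ge1$, (b) is part of being a response, and for $l=0$ it follows from (a). Clause
(c) follows from (b), since $|H(\nu_l)|=\nu_l=\tau_{l-1}^+$. For (d), increase $\xi$
so that $X_\xi$ contains an injection $r:A\to{}^{\nu_l}2$, and put
$\pi(a)=r(a)\rest\eta$, with $\eta$ a bound given by (b).

\begin{claim}\label{cover}
Let $l\le m$, let $A\in X$ have size at most $\tau_l$, and let $c:A^{l+3}\to\chi$
lie in $X$. For each $\xi$ there is a family in $X$ of at most $\chi$ cylindrical
subsets of $A^{l+3}$, on each of which $c$ is constant, whose union contains
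$(X_\xi\cap A)^{l+3}$.
\end{claim}

\begin{proof}
We use induction on $l$. We may assume that $A=\tau_l$ and that
$(e_\gamma:\gamma<\tau_l)$ is in $X_0$. Let $\eta\in X\cap\nu_l$ bound
$X_\xi\cap\nu_l$.

Suppose $l=0$. For $j<3$, $\bar\beta\in\eta^3$ and a color, take the set of triples
$a$ of that color such that $a_i\le a_j$ and $e_{a_j}(a_i)=\beta_i$ for all $i<3$.
The latter conditions involve two coordinates at a time. They determine $a$ from
$a_j$, so the condition on the color can be expressed in terms of $a_j$ alone. Hence
these sets are cylindrical, and they form the required family.

Suppose $l\ge1$. After permuting coordinates, each tuple from $X_\xi\cap\tau_l$ has
the form $(b,d',d)$, where $d$ is the largest entry and $d'$ maximizes $e_d$ among
the other coordinates. There are finitely many permutations, so it suffices to cover
the tuples of this form. The $l+1$ entries of $b$ lie in
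$N_{d',d}=N(d,e_d(d'),\eta)$. Choose $\xi'\ge\xi$ with $\eta\in X_{\xi'}$, and apply
(d) to $\xi'$ to get $\pi$. Then our tuples lie in
\[
D=\{(b,d',d):d'\le d,\ b\in(N_{d',d})^{l+1},\
\pi\text{ is injective on }N_{d',d}\}.
\]
This set is cylindrical, since it is defined by conditions on at most $3<l+3$
coordinates at a time.

When $\pi$ is injective on $N_{d',d}$, let $y_{d',d}\in H(\nu_l)$ be the function
sending $\pi(b)$ to $c(b,d',d)$ for $b\in(N_{d',d})^{l+1}$. Define an $(l+2)$-ary
coloring of $H(\nu_l)$ by $c'(x,y)=y(x)$ if this is an ordinal below $\chi$, and
$c'(x,y)=0$ otherwise. On $D$ we have $c(b,d',d)=c'(\pi(b),y_{d',d})$.

The images $(\pi(b),y_{d',d})$ of our tuples all lie in a single $X_{\xi''}$. By (c)
and the induction hypothesis, they are covered by a family in $X$ of at most $\chi$
cylindrical sets $C'$ on which $c'$ is constant. For each $C'$ take
\[
\{(b,d',d)\in D:(\pi(b),y_{d',d})\in C'\}.
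\]
The coloring $c$ is constant on this set. The set is also cylindrical: a condition
ignoring $\pi(b_j)$ pulls back to one ignoring $b_j$, and a condition ignoring
$y_{d',d}$ pulls back to one ignoring $d$.
\end{proof}

The proof above loses a coordinate at each level. Clause (a) now lets us recover all
of them.

\begin{claim}\label{reduce}
Let $A\in X$ have size at most $\tau_m$, and let $c:A^n\to\chi$ lie in $X$. For each
$\xi$, $X$ contains a reduction of $c$ to $\chi$ covering $(X_\xi\cap A)^n$.
\end{claim}

\begin{proof}
Let $(C_i:i<\chi)\in X$ list a family given by Claim~\ref{cover}. Applying (d) and
(c) alternately for $l=m,\dots,0$, we get $h:A\to\chi$ in $X$ which is injective on
$X_\xi\cap A$. For $j<n$ and $b\in A^{n-1}$ put
\[
F_j(b)=\bigl(h(b),\{i<\chi:b=a^{(j)}\text{ for some }a\in C_i\}\bigr).
\]
By (a), $F_j[X_\xi]\in X$. Let $C\in X$ be the set of $a\in A^n$ such that $h$ is
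injective on the entries of $a$, and $F_j(a^{(j)})\in F_j[X_\xi]$ for all $j$. It is
cylindrical and contains $(X_\xi\cap A)^n$.

Let $a\in C$. There is a unique $a'\in(X_\xi\cap A)^n$ with $h(a')=h(a)$. The
injectivity of $h$ on $X_\xi\cap A$ gives $F_j(a^{(j)})=F_j(a'^{(j)})$ for all $j$.
Choose $i$ with $a'\in C_i$. As $C_i$ is cylindrical, $a\in C_i$, and so
$c(a)=c(a')$. Thus $c\rest C$ factors through $h$, and by elementarity a suitable
$c'$ lies in $X$.
\end{proof}

Finally, given $(c_\alpha:\alpha<\kappa)$ as in (P), let
$c=j_v((c_\alpha)_\alpha)(\kappa)$. We have $X_\xi\subseteq Y_\xi\in X$. Also
$c\rest(Y_\xi)^n\in X$, since it is represented by
$\alpha\mapsto c_\alpha\rest f(\alpha)^n$ whenever $[f]_v=Y_\xi$. Let $r_\xi$
represent the reduction given by Claim~\ref{reduce} for $A=Y_\xi$, using reductions
with $C=\emptyset$ on a null set. If $f$ is small then $[f]_v\subseteq X_\xi$ for all
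large $\xi$. This proves (P).
\end{proof}

\section{Magidor Extensions}\label{magidor}

Let $(U_i:i<\delta)$ be a Mitchell increasing sequence of normal measures on
$\kappa$, where $\delta<\omega_2$ is a limit ordinal. For $i<i'<\delta$ let
$u_{i,i'}$ represent $U_i$ in $\Ult(V,U_{i'})$. A condition in Magidor's forcing has
a stem $s$, which is a finite increasing partial function from $\delta$ to $\kappa$.
It also has a set of measure one for each $i\notin\dom(s)$. The measure is $U_i$ if
$i$ is above $\dom(s)$, and $u_{i,i'}(s(i'))$ if $i'$ is the next member of
$\dom(s)$. Direct extensions keep the stem.

The extension $W$ contains a continuous increasing sequence $(\kappa_i:i<\delta)$
cofinal in $\kappa$, which we take to consist of $V$-inaccessibles. We use the
following standard facts \cite{Ma}; see also \cite{Fu}.
\begin{enumerate}
\item[(M1)] The forcing has size $2^\kappa$, is $\kappa^+$-c.c., and preserves
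cardinals. The only regular cardinals which become singular are $\kappa$ and the
$\kappa_i$ for limit $i$.
\item[(M2)] If $(A_i:i<\delta)\in V$ and each $A_i\in U_i$, then $\kappa_i\in A_i$
for all large $i$. Some condition forces this for all $i$.
\item[(M3)] Above a condition with $s(i)=\alpha$, the forcing is the product of a
lower part and an upper part. The lower part is the Magidor forcing of
$(u_{i',i}(\alpha):i'<i)$ above some condition; it is $\alpha^+$-c.c.\ and has size
at most $2^\alpha$. In the upper part every statement is decided by a direct
extension, and if $i=\max\dom(s)$ then the direct extension order is
$\kappa$-closed.
\item[(M4)] Every bounded subset of $\kappa_{i+1}$ in $W$ lies in the extension by
the lower part at $i$. No bounded subsets of $\kappa_0$ are added.
\end{enumerate}
By counting nice names, it follows that $V$ and $W$ have the same continuum function.

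\begin{convention}\label{setting}
In this section and the next, $V$ satisfies $2^\mu\le\mu^{++}$ for all infinite
$\mu$, and $2^\alpha=\alpha^{++}$ for all inaccessible $\alpha\le\kappa$. We assume
$\delta=\delta_0+\omega_1$, and put $I=\{i:\delta_0<i<\delta\}$. Either all the $U_i$
for $i\in I$ are narrow, or all are $n$-sharp. We work in $W$, except that
$V_\gamma$ denotes a rank of $V$.
\end{convention}

So $\kappa$ is a strong limit of cofinality $\omega_1$, with $\kappa^{\aleph_0}=\kappa$
and $\kappa^{\aleph_1}=\kappa^{++}$. For $i\in I$, $\kappa_i$ is a strong limit which
is regular or has cofinality $\omega$.

\begin{lemma}\label{capture}
Let $\sigma<\kappa$, and let $x_i\subseteq V_{\kappa_{i+1}}$ have size at most
$\sigma$ for $i\in I$. Then $V$ contains a sequence of functions
$f_i:\kappa\to V_\kappa$ with $|f_i(\alpha)|\le|\alpha|$, such that
$x_i\subseteq f_i(\kappa_i)$ for all large $i$.
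\end{lemma}

\begin{proof}
We argue by density in $V$. Let $\dot x_i$ name a function from $\sigma$ to
$V_{\kappa_{i+1}}$ whose range contains $x_i$. Let $p$ be a condition, and fix
$i\in I$ above the domain of its stem. Suppose $\sigma<\alpha<\beta$ can be added to
the stem at $i$ and $i+1$. Above the weakest such extension of $p$, the forcing is a
product $L\times Q$ of the lower part at $i$ and the upper part at $i+1$.

By (M3), one direct extension $q_{\alpha\beta}$ in $Q$ decides all the statements
\[
\text{``some $q$ in the generic for $Q$ has }(l,q)\Vdash\dot x_i(t)=y\text{''}
\]
for $l\in L$, $t<\sigma$ and $y\in V_\beta$. Let $Y_{\alpha\beta}$ be the set of $y$
occurring in a positive decision. Then $q_{\alpha\beta}$ forces that the range of
$\dot x_i$ is contained in $Y_{\alpha\beta}$. For fixed $t$, conditions $l$ giving
different $y$ are incompatible. So $|Y_{\alpha\beta}|\le\alpha$, and hence
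$Y_{\alpha\beta}\in V_\beta$. By normality, $Y_{\alpha\beta}$ has a constant value
$f_i(\alpha)$ for all $\beta$ in some $B_\alpha\in U_{i+1}$.

Shrink the measure one sets of $p$, removing $\sigma+1$ at $i$, using the diagonal
intersection of the $B_\alpha$ at $i+1$, and using the diagonal intersections of the
sets of the $q_{\alpha\beta}$ above $i+1$. The resulting condition forces
$x_i\subseteq f_i(\kappa_i)$. Now intersect over the $\aleph_1$ values of $i$.
\end{proof}

\begin{lemma}\label{dominate}
Let $\sigma<\kappa$, and let $\mu_t\in\{\kappa_i,\kappa_i^+:i\in I\}$ for $t<\sigma$.
Then $\prod_t\mu_t$, ordered pointwise, has a cofinal subset of size at most
$\kappa^+$.
\end{lemma}

\begin{proof}
In $V$, for $i\in I$ and $\xi<\kappa^+$, let $\varphi^i_\xi\in\prod_\alpha\alpha^+$
represent $\xi$ modulo $U_i$. Let $\psi^i_\xi(\alpha)$ be the rank of $r_\xi(\alpha)$,
for functions $r_\xi$ given by Definition~\ref{sharp} for $U_i$. Then each function
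from $\kappa$ to $\kappa$ in $V$ is below $\psi^i_\xi$ modulo $U_i$ for all large
$\xi$.

Given $\bar\beta\in\prod_t\mu_t$, apply Lemma~\ref{capture} to the sets
$\{\beta_t:t<\sigma\}\cap\kappa_{i+1}$. A single $\xi$ satisfies, for all $i\in I$ and
$U_i$-almost all $\alpha$,
\[
\sup(f_i(\alpha)\cap\alpha^+)<\varphi^i_\xi(\alpha),\qquad
\sup(f_i(\alpha)\cap\kappa)<\psi^i_\xi(\alpha).
\]
By (M2) there is $i_*\in I$ such that for $i\ge i_*$ the conclusion of
Lemma~\ref{capture} holds, these inequalities hold at $\alpha=\kappa_i$, and
$\kappa_{i+1}$ is closed under $\psi^i_\xi$. For $i\ge i_*$, replace each
$\beta_t\in[\kappa_i,\kappa_i^+)$ by $\varphi^i_\xi(\kappa_i)$, and each
$\beta_t\in[\kappa_i^+,\kappa_{i+1})$ by $\psi^i_\xi(\kappa_i)$. Each of these ordinals
increases within its interval, so the new sequence lies in $\prod_t\mu_t$. It is
determined by $\xi$, $i_*$, the values below $\kappa_{i_*}$, and the intervals
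containing the other values. There are only $\kappa^+$ possibilities for these.
\end{proof}

We will need families of $\kappa^+$ objects, one of which suits any given unknown
sequence. We describe the right object by a series of \emph{guesses}. A guess is a
choice from a set of size at most $\kappa^+$. The choice may depend on the unknown
sequence, but the set depends only on the given data and the earlier guesses. Since
$(\kappa^+)^{\aleph_0}=\kappa^+$, a series of $\omega$ guesses has at most $\kappa^+$
outcomes. For $\sigma<\kappa$, we can guess exactly any $\sigma$-sequence of ordinals
which is bounded in $\kappa$. We can also guess upper bounds as in
Lemma~\ref{dominate}.

\begin{theorem}\label{iso}
If the $U_i$ for $i\in I$ are $n$-sharp, then $\Iso_n(\kappa)$ holds in $W$.
\end{theorem}

\begin{proof}
We are given colorings $c_t$, and the tuples $a_t$ for $t<\sigma$ are unknown. By
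guessing a sequence of indices in $I$, we may assume that $c_t:(\gamma_t)^n\to2$ and
$a_t\in(\gamma_t)^n$, where $\gamma_t<\kappa$.

We describe a round of finitely many guesses. For each $t$, it either determines
$a_t$, or produces a reduction of $c_t$ to an ordinal below $\gamma_t$ which covers
$a_t$. The next round is applied to the reduced colorings and the images of the tuples
not yet determined. For each $t$ the process stops after finitely many rounds, with the
current tuple known. Its singleton isolates it, and Lemma~\ref{pullback} then gives a
set isolating $a_t$. So $\omega$ rounds suffice.

\smallskip\noindent
\emph{First step.} Suppose $\kappa_i\le\gamma_t<\kappa_{i+1}$ with $i\in I$. By (M4),
$c_t$ has a nice name in the lower part at $i$, which assigns an antichain to each
tuple. There are at most $\kappa_i^{++}$ antichains. So there is
$d_t:(\gamma_t)^n\to\kappa_i^{++}$ in $V_{\kappa_{i+1}}$ such that $c_t$ factors through
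$d_t$.

In $V$ define $c^*_\alpha:(V_\kappa)^n\to\alpha^{++}$ by
$c^*_\alpha((d,b_0),\dots,(d,b_{n-1}))=d(b)$ when $d(b)$ is an ordinal below
$\alpha^{++}$, and by $0$ in all other cases. Let $r^i_\xi$ be given by (P) for these
colorings and $U_i$. Let $x_i$ be the set of pairs $(d_t,b)$ such that
$\kappa_i\le\gamma_t<\kappa_{i+1}$ and $b$ is an entry of $a_t$. By
Lemma~\ref{capture}, (P) and (M2), there are $\xi<\kappa^+$ and $i_*\in I$ such that
$r^i_\xi(\kappa_i)$ covers $(x_i)^n$ for all $i\ge i_*$.

Guess $\xi$ and $i_*$, and guess $a_t$ exactly whenever $\gamma_t<\kappa_{i_*}$. For
every other $t$, composing $r^i_\xi(\kappa_i)$ with $b\mapsto(d_t,b)$ gives a reduction
of $d_t$, and hence of $c_t$, to $\kappa_i^{++}$. It covers $a_t$.

\smallskip\noindent
\emph{Second step.} Reductions compose, so it remains to reduce a coloring
$c:(\rho^{++})^n\to2$, where $\rho=\kappa_i$, to an ordinal below $\rho$ while covering
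an unknown tuple $a$. The guesses are made for all remaining $t$ at once. Take the
functions $e_\gamma$ from $V$, along with a sequence $(s_b:b<\rho^{++})\in V$ of
distinct members of ${}^\rho2$.

Guess $j$ such that $a_j$ is the largest entry of $a$. Guess $\varepsilon<\rho^+$, and
then $\eta<\rho$, such that all entries of $a$ lie in $N_{a_j}$, where
$N_b=N(b,\varepsilon,\eta)$. Then guess $\eta'<\rho$ such that $\pi(b)=s_b\rest\eta'$ is
injective on $N_{a_j}$. Such an $\eta'$ exists because $N_{a_j}\in V$ and $\rho$ is
regular in $V$. In each case any sufficiently large ordinal works, so
Lemma~\ref{dominate} applies.

If $\pi$ is injective on $N_b$, let $y_b$ be the function sending $\pi(u)$ to $c(u)$ for
$u\in(N_b)^n$. Otherwise let $y_b=\emptyset$. The map $h(b)=(\pi(b),y_b)$ takes fewer
than $\rho$ values, as $\rho$ is a strong limit. Let $C$ consist of the tuples $u$ such
that $u\in(N_{u_j})^n$ and $\pi$ is injective on $N_{u_j}$. Since $n\ge3$, $C$ is
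cylindrical, and it contains $a$. For $u\in C$, $h$ is injective on the entries of $u$,
and $c(u)=y_{u_j}(\pi(u))$ is determined by $h(u)$. This is the required reduction.
\end{proof}

\begin{theorem}\label{esc}
If the $U_i$ for $i\in I$ are $n$-sharp, then $\Esc_{n-1}(\kappa)$ holds in $W$.
\end{theorem}

\begin{proof}
In $V$ let $R^i$ witness (N) for $U_i$. We show that the relations $R^i(\kappa_i)$ for
$i\in I$ work. Suppose $C^\xi_i\subseteq R^i(\kappa_i)$ is cylindrical for
$\xi<\kappa^+$ and $i\in I$.

For large $i$ we have $R^i(\kappa_i)\in V_{\kappa_{i+1}}$ by (M2), so $C^\xi_i$ has a
name $\dot C$ in the lower part at $i$. If $p$ forces that $\dot C$ is a cylindrical
subset of $R^i(\kappa_i)$, then so is $\{b:p\Vdash b\in\dot C\}$. Thus $C^\xi_i$ is
covered by a family in $V_{\kappa_{i+1}}$ of at most $\kappa_i^{++}$ cylindrical subsets
of $R^i(\kappa_i)$. Apply Lemma~\ref{capture} to the singletons of these families. At
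each $\alpha$, take the union of those members of $f_i(\alpha)$ which are families of at
most $\alpha^{++}$ cylindrical subsets of $R^i(\alpha)$. For each $\xi$ this gives a
sequence $(f^\xi_i:i\in I)\in V$ of small functions as in (N), such that
$C^\xi_i\subseteq\bigcup f^\xi_i(\kappa_i)$ for all large $i$.

By the $\kappa^+$-c.c., all these sequences belong to a set in $V$ of $\kappa^+$ such
sequences. Apply (N) in $V$ to their $i$th terms to get $b^i$, for each $i\in I$. By (M2),
for each $\xi$ we have $b^i(\kappa_i)\notin C^\xi_i$ for all large $i$. So
$(b^i(\kappa_i):i\in I)$ lies in $\prod_iR^i(\kappa_i)$ but in none of the given products.
\end{proof}

\section{Simple Theories}

We keep Convention~\ref{setting}, and show that narrow measures take care of all simple
theories. Call a family of sets of ordinals \emph{tree-like} if the intersection of any
two members is an initial segment of both. The next lemma is familiar from Todorcevic's
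subadditive functions \cite{To}.

\begin{lemma}\label{trees}
Let $\nu$ be regular. There are sets $S_\varepsilon(\alpha)\subseteq\alpha+1$ of size less
than $\nu$, for $\varepsilon<\nu$ and $\alpha<\nu^+$, which contain $\alpha$, increase
with $\varepsilon$ to $\alpha+1$, and satisfy
$S_\varepsilon(\beta)=S_\varepsilon(\alpha)\cap(\beta+1)$ whenever
$\beta\in S_\varepsilon(\alpha)$. In particular $\{S_\varepsilon(\alpha):\alpha<\nu^+\}$
is tree-like for each $\varepsilon$.
\end{lemma}

\begin{proof}
Put $S_\varepsilon(0)=\{0\}$ and
$S_\varepsilon(\alpha+1)=S_\varepsilon(\alpha)\cup\{\alpha+1\}$. For limit $\alpha$ fix an
increasing cofinal sequence $(\alpha_i:i<\cf(\alpha))$. Given $\varepsilon$, let
$i_*\le\min(\varepsilon,\cf(\alpha))$ be largest such that
$\alpha_i\in S_\varepsilon(\alpha_{i'})$ for all $i<i'<i_*$. Put
$S_\varepsilon(\alpha)=\{\alpha\}\cup\bigcup_{i<i_*}S_\varepsilon(\alpha_i)$. The sets in
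this union end-extend one another. Also $i_*$ is nondecreasing in $\varepsilon$, and it
eventually exceeds any given $i<\cf(\alpha)$, as $\nu$ is regular. The required properties
follow by induction.
\end{proof}

Let $T$ be simple, and work in a monster model. Call a formula or partial type in one
variable \emph{free} if it does not fork over $\emptyset$. By
\cite[Theorem 3.4 and Lemma 3.2]{SU}, if $|A|\le\lambda=\lambda^{\aleph_0}$ then there are
elementary submodels $M_S$, for $S\subseteq\lambda$, with the following properties.
\begin{itemize}
\item $A\subseteq M_\lambda$, and $|M_S|\le|S|+\aleph_0$.
\item Each $a\in M_\lambda$ has a countable support $s_a\subseteq\lambda$, and
$M_S=\{a\in M_\lambda:s_a\subseteq S\}$.
\item $M_S$ and $M_{S'}$ are independent over $M_{S\cap S'}$.
\end{itemize}
Given such a system, put $o(a)=\sup\{\beta+1:\beta\in s_a\}$, and fix a well-order $<_*$
of $M_\lambda$ along which $o$ is nondecreasing.

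Let $\mathcal S$ be a tree-like family of subsets of $\lambda$. If $S,S'\in\mathcal S$ and
$a\in M_S\cap M_{S'}$, then $S\cap o(a)=S'\cap o(a)$. So $a$ has the same
$<_*$-predecessors in $M_S$ as in $M_{S'}$. Call their order type the \emph{position} of
$a$.

\begin{lemma}\label{fold}
Let $\rho$ be an uncountable strong limit. Suppose $E_0\subseteq E_1\subseteq\cdots$ are
sets of size less than $\rho$ whose union contains all positions. Let $D$ be the set of
free formulas whose parameters lie in a single $M_S$ with $S\in\mathcal S$, and have
positions in $E_0$. Then for $r<\omega$ there are models $A_r$ of size less than $\rho$,
and maps $h_r$ from $D$ to free formulas over $A_r$, such that for all free complete types
$p_r$ over $A_r$, the set
\[
\{\varphi\in D:h_r(\varphi)\in p_r\text{ for all }r<\omega\}
\]
is a free partial type.
\end{lemma}

\begin{proof}
Let $B_r$ be the set of elements of $\bigcup_{S\in\mathcal S}M_S$ with position in $E_r$.
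Let $A_r$ be an $(|E_r|+\aleph_0)^+$-saturated model of size less than $\rho$. Define
$h_r:B_r\to A_r$ by recursion along $<_*$, so that it is elementary on each $M_S\cap B_r$.
This is possible because the predecessors of $a$ in $M_S\cap B_r$ do not depend on $S$, and
there are at most $|E_r|$ of them. Let $h_r$ act on formulas through their parameters.

Given the $p_r$, fix a nonprincipal ultrafilter on $\omega$. For $S\in\mathcal S$, let $p_S$
be the set of formulas $\psi$ over $M_S$ such that $h_r(\psi)\in p_r$ for almost all $r$.
Note that $h_r(\psi)$ is defined for all large $r$. Each $p_S$ is a free complete type over
$M_S$, any two agree on their common domain, and their union contains the displayed set.

It remains to see that any finitely many $p_S$ have a common free extension. Inductively,
suppose $p$ is a free complete type over $M_Z$ extending $p_{S_0},\dots,p_{S_{k-1}}$, where
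$k\ge1$ and $Z=\bigcup_{i<k}S_i$. As $\mathcal S$ is tree-like, $Z\cap S_k=S_i\cap S_k$ for
some $i<k$. So $p$ and $p_{S_k}$ agree on $M_{Z\cap S_k}$. By the independence theorem over
models \cite{KP} and transitivity, their union is free.
\end{proof}

\begin{theorem}\label{simple}
Suppose the $U_i$ for $i\in I$ are narrow. Then in $W$, $\SP_T(\kappa^+,\theta)$ holds for
every simple $T$ and every regular $\theta<\kappa$.
\end{theorem}

\begin{proof}
We first prove the following, for every simple theory.

\begin{claim}\label{freeguess}
Let $\sigma<\kappa$ be infinite. For $t<\sigma$, let $A_t$ be a set of size less than
$\kappa$, and let $\varphi_t$ be an unknown free formula over $A_t$. Then $\omega$ guesses
produce free complete types $p_t$ over $A_t$ with $\varphi_t\in p_t$ for all $t$.
\end{claim}

\begin{proof}
We again describe one round. Identify each $A_t$ with its cardinality. By
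Lemma~\ref{capture}, narrowness and (M2), we can guess $\xi<\kappa^+$ and $i_*\in I$ with
the following property. If $i\ge i_*$ and $\kappa_i\le|A_t|<\kappa_{i+1}$, then the
parameters of $\varphi_t$ lie in $r^i_\xi(\kappa_i)$, where the $r^i_\xi$ witness that $U_i$
is narrow. Whenever $|A_t|<\kappa_{i_*}$, guess $\varphi_t$ exactly and extend it to a free
complete type.

Consider any other $t$, and put $\rho=\kappa_i$. Take a system $(M_S)$ for the set
$A_t\cap r^i_\xi(\kappa_i)$, with $\lambda=\rho^{++}=2^\rho$. Let $s$ be the union of the
supports of the parameters of $\varphi_t$, and let $\alpha=\sup s$. Apply Lemma~\ref{trees}
with $\nu=\rho^+$. By Lemma~\ref{dominate}, for all these $t$ at once, guess
$\varepsilon<\rho^+$ with $s\subseteq S_\varepsilon(\alpha)$. Then guess
$\varepsilon'<\rho^+$ above the order types of $S_\varepsilon(\alpha)$ and of
$(M_{S_\varepsilon(\alpha)},<_*)$.

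If $\cf(\rho)=\omega$, let $\mathcal S$ consist of the sets $S_\varepsilon(\beta)$ for which
$(M_{S_\varepsilon(\beta)},<_*)$ has order type at most $\varepsilon'$. Write $\varepsilon'$
as an increasing union of sets $E_r$ of size less than $\rho$. Guess how many of them to
discard so that $E_0$ contains the positions of the parameters of $\varphi_t$.

If $\rho$ is regular, guess $\eta<\rho$ such that the countable set $s$ is contained in
\[
Z=\{\beta<\lambda:\otp S_\varepsilon(\beta)\le\varepsilon'\text{ and }
e_{\varepsilon'}(\otp S_\varepsilon(\beta))<\eta\}.
\]
Let $\mathcal S=\{S_\varepsilon(\beta)\cap Z:\beta<\lambda\}$. This family is tree-like and
its members have size at most $|\eta|$. So we can take every $E_r$ to be
$(|\eta|+\aleph_0)^+$.

In both cases Lemma~\ref{fold} applies, with $\varphi_t\in D$. For the next round, replace
$t$ by countably many successors, which carry the models given by the lemma and the unknown
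formulas $h_r(\varphi_t)$. There are still at most $\sigma$ indices. The size of the
parameter set drops on passing to a successor, so after $\omega$ rounds we have a
well-founded tree of indices. Its leaves have been given types. By recursion on the tree,
Lemma~\ref{fold} gives a free type at every other index, containing the formula at that
index. We extend each such type to a free complete type.
\end{proof}

Now we verify the hypothesis of Lemma~\ref{enough}. Let $|M|=\kappa$. Every type over a
subset of $M$ is nonforking over one of the $\kappa$ countable elementary submodels of $M$.
After naming that submodel by constants, it is enough to treat free types
$q=\{\varphi_t:t<\theta\}$ over $M$.

For finite $u\subseteq\theta$ put $\varphi_u=\bigwedge_{t\in u}\varphi_t$. Write $M$ as an
increasing union of $\omega_1$ sets of size less than $\kappa$, and guess for each $u$ one of
them containing the parameters of $\varphi_u$. Claim~\ref{freeguess} then produces types
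$p_u\ni\varphi_u$, and at most $\kappa^+$ sequences $(p_u)_u$ arise. Fix one such sequence.
Any finite subset of the union of the corresponding types $q$ is implied by a single $p_u$.
So this union is consistent.
\end{proof}

\section{Conclusion}

A single Magidor sequence of length $\omega_1\cdot\omega$ now handles all arities.

\begin{theorem}\label{main}
Suppose $\GCH$ holds and $\kappa$ is $\kappa^{++}$-supercompact. Let $(n_p:p<\omega)$ be any
sequence of integers with $n_p\ge3$. Then there is a cardinal-preserving forcing extension in
which $2^\mu\le\mu^{++}$ for all infinite $\mu$, and in which there are strong limit
cardinals $\rho_0<\rho_1<\cdots$ of cofinality $\omega_1$ with the following properties.
\begin{enumerate}
\item[(A)] The critical pairs are exactly the pairs $(\theta,\rho_p^+)$ with $\theta$ regular
and $\aleph_2\le\theta<\rho_p$.
\item[(B)] For each such pair and all $\ell>k\ge2$, $\SP_{T_{\ell,k}}(\rho_p^+,\theta)$ holds
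if and only if $k\ge n_p$.
\item[(C)] For each such pair with $n_p=3$, $\SP_T(\rho_p^+,\theta)$ holds if and only if $T$
is simple.
\end{enumerate}
\end{theorem}

\begin{proof}
Pass to the model $V$ of Theorem~\ref{measures}, and put $\delta_p=\omega_1\cdot(p+1)$.
Recursively choose normal measures $U_i$ on $\kappa$, for $i<\omega_1\cdot\omega$, such that
$\Ult(V,U_i)$ contains $H(\kappa^{++})$ and $(U_{i'}:i'<i)$. For
$\omega_1\cdot p\le i<\delta_p$, make $U_i$ narrow if $n_p=3$, and $n_p$-sharp otherwise.

Definition~\ref{sharp} quantifies only over members of $H(\kappa^{++})$. So $U_i$ keeps its
property in $\Ult(V,U_{\delta_p})$ for all $i<\delta_p$. Hence for $U_{\delta_p}$-almost all
$\alpha$, the sequence $(u_{i,\delta_p}(\alpha):i<\delta_p)$ is a Mitchell increasing
sequence of measures on $\alpha$ with the same respective properties. Force with the Magidor
forcing of $(U_i:i<\omega_1\cdot\omega)$, above a condition ensuring this at
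$\alpha=\rho_p:=\kappa_{\delta_p}$ for all $p$. Cardinals and the continuum function are
preserved. In particular $(\rho_p^+)^{\aleph_0}=\rho_p^+$ and
$(\rho_p^+)^{\aleph_1}=2^{\rho_p}=\rho_p^{++}$.

By (M4), the final model has the same subsets of $\rho_p^+$ as the extension by the lower part
at $\delta_p$. So the two models agree on $\SP_T(\rho_p^+,\theta)$. The smaller one satisfies
Convention~\ref{setting}, with $\rho_p$ in place of $\kappa$. Let $\theta$ be regular with
$\aleph_2\le\theta<\rho_p$. If $n_p\ge4$, then (B) follows from Theorems~\ref{iso} and
\ref{positive} for $k\ge n_p$, and from Theorems~\ref{esc} and \ref{negative} for $k<n_p$. If
$n_p=3$, then (C) follows from Theorems~\ref{simple} and \ref{old}(A), and (B) is a special
case of it.

This shows that the pairs listed in (A) are critical. Conversely, by
Lemma~\ref{critical}(B), a critical pair has the form $(\theta,\rho^+)$, where
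$\aleph_0<\cf(\rho)<\theta<\rho$ and $2^\rho=\rho^{++}$. By Theorem~\ref{measures}(A), $\rho$
is inaccessible in $V$. By (M1), the only such cardinals which have become singular of
uncountable cofinality are the $\rho_p$.
\end{proof}

\begin{corollary}
Relative to the hypothesis of Theorem~\ref{main}, each of the following is consistent with
``$2^\mu\le\mu^{++}$ for all infinite $\mu$''.
\begin{enumerate}
\item[(A)] $T_{\ell,k}\le_{\SP}T_{\ell',k'}$ if and only if $k\ge k'$, and the non-simple
theories are exactly the $\le_{\SP}$-maximal ones. In particular $\le_{\SP}$ has infinitely
many classes.
\item[(B)] For a prescribed set $S\subseteq\omega\setminus3$ and all $k\ge3$, we have
$T_{k+1,k}\le_{\SP}T_{k,k-1}$, with strict inequality exactly when $k\in S$.
\end{enumerate}
In both cases the separations are witnessed by pairs $(\aleph_2,\lambda)$ with $\lambda$
regular.
\end{corollary}

\begin{proof}
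For (A) take $n_p=p+3$. For (B) let $(n_p:p<\omega)$ have range $S$, or use a model of $\GCH$
if $S$ is empty.
\end{proof}

\end{document}
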